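# Scaling limit and universality classes of the spectral transition in interacting chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two chaotic subsystems, modeled by independent random unitary matrices, are coupled by an arbitrary bounded interaction. We prove that their local spectral statistics have a limit at every value of the transition parameter $\Lambda$. The limit depends on the interaction only through $\Lambda$ and a list of weights, built from its operator Schmidt coefficients and the eigenvalues of its partial transpose. Different lists give different transitions. For random diagonal coupling all weights vanish, and the spacing distribution is obtained exactly along the whole transition. No fixed continuous interaction potential belongs to this class.

---

Two independent chaotic systems each show the level repulsion of random matrix theory (RMT), yet their combined spectrum is Poissonian [1]. A very weak interaction restores the repulsion. Srivastava, Tomsovic, Lakshminarayan, Ketzmerick and Bäcker [2] modeled this transition by a product of two circular unitary ensembles (CUE) with a random diagonal coupling. They argued that a single parameter $\Lambda$ controls it. They approximated the nearest neighbor spacing (NNS) distribution perturbatively, and left a theory of the whole transition open.

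Later work treated entanglement [3] and, by large-dimension, field-theoretic and semiclassical methods, the spectral form factor [4]. Two studies are closest to the present one. Herrmann et al. [5] found that an interaction of product form has non-Gaussian matrix elements, which changes the perturbative NNS distribution. Craps et al. [6] proposed, on numerical evidence, that crossovers from integrability are described by a diagonal matrix plus independent entries with the system's matrix element distribution. For Gaussian entries this is the Rosenzweig–Porter model, whose correlation functions have been computed [7]. To our knowledge, the interacting system has not been proved to have a limit at any $\Lambda>0$, and the possible limits have not been identified.

This paper settles both points for CUE subsystems. The proof separates the levels in a fixed window from all others, with an error that is uniform in the dimensions. Inside the window the matrix elements become independent. They can fail to be Gaussian through exactly two mechanisms, a direct one and an exchange one.

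***Interacting systems.***— Let $U_1,U_2$ be independent CUE matrices of dimensions $N_1,N_2\to\infty$, at any relative rate. With $M=N_1N_2$, consider

$$\mathcal U=(U_1\otimes U_2)\exp\big(2\pi iW/\sqrt M\big),\tag{1}$$

where $W$ is deterministic and Hermitian, with uniformly bounded operator norm $\|W\|$. The *levels* of $\mathcal U$ are its eigenphases times $M/2\pi$, extended periodically. They form a stationary point process of unit density.

Removing the one-body part of $W$ leaves

$$T=\frac1{\sqrt M}\Big[W-\frac{\mathrm{Tr}_2W}{N_2}\otimes1-1\otimes\frac{\mathrm{Tr}_1W}{N_1}+\frac{\mathrm{Tr}\,W}{M}\Big].\tag{2}$$

The operator Schmidt decomposition of $T$ and the spectral decomposition of its partial transpose read

$$T_{mn,m'n'}=\sum_\mu\sigma_\mu(A_\mu)_{mm'}(B_\mu)_{nn'}=\sum_\nu\tau_\nu(C_\nu)_{mn'}\overline{(C_\nu)_{m'n}}.\tag{3}$$

Each of the families $A_\mu,B_\mu,C_\nu$ is Hilbert–Schmidt orthonormal, and $A_\mu,B_\mu$ are Hermitian and traceless. The coefficients $\sigma_\mu\ge0$ and $\tau_\nu\in\mathbb R$ are ordered by decreasing modulus.

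We assume that $\mathrm{Tr}\,T^2\to\Lambda>0$ and that each $\sigma_\mu$ and $|\tau_\nu|$ converges. Convergence always holds along a subsequence. Merge the nonzero limits of $\sigma_\mu^2/\Lambda$ and $\tau_\nu^2/\Lambda$ into one list of *weights* $p_1\ge p_2\ge\dots$, padded with zeros, and put $p_0=1-\sum_{c\ge1}p_c$. It is shown below that $p_0\ge0$. We write $p=0$ if all weights vanish.

***Limiting transition ensembles.***— Take independent unit-mean exponential variables $e_c$ and a standard complex Gaussian $\zeta$, and set

$$q=p_0+\sum_{c\ge1}p_ce_c,\qquad v=\sqrt q\,\zeta,\qquad w=|v|^2.\tag{4}$$

Let $\{x_j\}$ be a Poisson process of unit density. Let $(v_{ij})$ be Hermitian, with zero diagonal and independent copies of $v$ above it. For $K$ a power of two, define

$$\mathsf H_K=\big(x_i\delta_{ij}+\sqrt\Lambda\,v_{ij}\big)_{|x_i|,|x_j|\le K}.\tag{5}$$

Convergence of point configurations is understood in the vague topology.

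**Theorem 1.** *As $K\to\infty$, the spectrum of $\mathsf H_K$ converges almost surely to a stationary process $\mathcal P_{\Lambda,p}$. The levels of $\mathcal U$ converge in distribution to $\mathcal P_{\Lambda,p}$. Every $\Lambda>0$ and every list with $\sum_{c\ge1}p_c\le1$ arises from some $W$.*

*Let $E(s)$ be the probability that $\mathcal P_{\Lambda,p}$ has no point in $(0,s)$. The mean fraction of spacings of $\mathcal U$ not exceeding $s$ converges to $F_{\Lambda,p}(s)=1+E'(s^+)$ at all continuity points $s>0$.*

***Transition of the NNS distribution.***— None of the weights is redundant.

**Theorem 2.** *For every $u>0$,*

$$\lim_{\Lambda\to0}\frac{F_{\Lambda,p}(\sqrt\Lambda\,u)}{\sqrt\Lambda}=\Psi_p(u):=\mathbb E\sqrt{(u^2-4w)_+}.\tag{6}$$

*The function $\Psi_p$ determines $p$. Hence different lists give different NNS distributions for all sufficiently small $\Lambda$.*

For $p=0$ the whole transition can be solved.

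**Theorem 3.** *Let $\Phi(z)=\lim_{K\to\infty}\prod_{|x_j|\le K}(1-z/x_j)$. For $p=0$ and every $\Lambda>0$,*

$$E(s)=\mathbb E\det(1-\mathcal K)_{L^2(0,s)},\tag{7}$$

*where the average is over the Poisson points and*

$$\mathcal K(u,u')=\oint\frac{dz}{2\pi i}\int_{\mathbb R}\frac{dy}{2\pi\Lambda}\,e^{-[(z-u)^2+y^2]/2\Lambda}\,\frac{\Phi(u'+iy)-\Phi(z)}{(u'+iy-z)\,\Phi(z)}.\tag{8}$$

*The contour runs counterclockwise along $\mathrm{Im}\,z=\pm1$.*

Kernels of this type describe Dyson's Brownian motion from a given initial configuration [8,9]. The new point is that (7) holds for the interacting system (1).

***Universality classes.***— Four examples show how the weights are read off.

(i) *Random diagonal coupling.* The ensemble of [2] has $W=\epsilon\sqrt M\,\mathrm{diag}(\xi_{mn})$, with independent $\xi_{mn}$ uniform on $(-\frac12,\frac12]$. Then $\Lambda=\lim M\epsilon^2/12$. A diagonal $T$ equals its partial transpose, so $\tau_1\to0$. The $\sigma_\mu$ are the singular values of the matrix $\epsilon\xi$ with row and column means removed, so

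$$\mathbb E\sigma_1^4\le\epsilon^4\,\mathbb E\,\mathrm{Tr}(\xi\xi^T)^2=O(N_1^{-1}+N_2^{-1}).$$

Conditioning on $\xi$ gives $p=0$. Thus (7) solves the problem left open in [2]. In this case $\Psi_0'(u)=uD_+(u/2)$, with $D_+$ the Dawson function, which is the leading term of Eq. (11) of [2].

(ii) *Potentials.* Let $W=\mathrm{diag}\,V_{12}(m/N_1,n/N_2)$ for a fixed continuous function that is not a sum of one-body terms. After centering in both variables, the sampled kernels converge in $L^2$. The weights are therefore the normalized squared singular values of the centered kernel. They sum to one, so no such potential is in the class of example (i).

The rotor interaction of [2] is proportional to $\cos2\pi(q_1+q_2)$, and has $p_1=p_2=\frac12$. The density of $w$ is $\mathbb E[q^{-1}e^{-w/q}]$, so (6) gives

$$\Psi_p(u)/u^3\to\tfrac16\,\mathbb E\,q^{-1}\qquad(u\to0).\tag{9}$$

By Jensen's inequality $\mathbb E\,q^{-1}\ge1$, with equality only for $p=0$. For the rotor interaction $\mathbb E\,q^{-1}=2$. At weak coupling it produces twice as many very small spacings as random diagonal coupling. A product interaction has $p_1=1$, and $w$ then has the density $2K_0(2\sqrt w)$ found in [5].

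(iii) *Exchange.* Let $N_1=N_2=N$ and let $W$ swap the subsystems. All Schmidt coefficients are at most $1/N$, but $\tau_1\to1$ and $\Lambda=1$. The swap is in the same class as a product interaction. The Schmidt spectrum alone does not determine the class.

(iv) *Arbitrary weights.* Let each subsystem consist of $r\to\infty$ qubits, and take

$$W=\sum_{\mu=1}^r\sqrt{\Lambda(p_\mu+p_0/r)}\;P_\mu\otimes Z_\mu.$$

Here the $P_\mu$ are anticommuting Pauli strings and $Z_\mu$ is the diagonal Pauli matrix of qubit $\mu$. The terms anticommute, so $W^2\le\Lambda$. Also $W$ equals its partial transpose. This realizes any $(\Lambda,p)$.

***Matrix elements.***— We now turn to the proofs. Label the eigenphases $\alpha_m$ of $U_1$ and $\beta_n$ of $U_2$ in random order. The eigenvector matrices are Haar distributed and independent of the eigenphases. An unperturbed level $j=(m,n)$ has *row* $m$, *column* $n$ and phase $\theta_j=\alpha_m+\beta_n$. Let $V$ be the matrix of $MT$ in the product eigenbasis. Then $\|V\|\le C\sqrt M$, where $C$ denotes constants independent of the dimensions.

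**Lemma 1.** *All entries satisfy $\mathbb E|V_{ij}|^4\le C$. For a fixed number of levels with distinct rows and distinct columns, the entries $V_{ij}$, $i\le j$, converge jointly to independent variables (along a subsequence on which the $\tau_\nu$ converge). The off-diagonal limits are copies of $\sqrt\Lambda\,v$. The diagonal limits are copies of an integrable variable $D$. For $p=0$ the limit is $\sqrt\Lambda$ times a matrix from the Gaussian unitary ensemble (GUE) with unit-variance entries.*

Limits of Gaussian polynomials of bounded degree are known to be Gaussian polynomials again [10]. The lemma identifies the limit in the case at hand.

*Proof.* Take independent standard complex Gaussian vectors $g_m\in\mathbb C^{N_1}$ and $h_n\in\mathbb C^{N_2}$. For $i=(m,n)$ and $j=(m',n')$, put

$$G_{ij}=\langle g_m\otimes h_n|T|g_{m'}\otimes h_{n'}\rangle=\sum_\mu\sigma_\mu(g_m^\dagger A_\mu g_{m'})(h_n^\dagger B_\mu h_{n'}).$$

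Since $A_\mu,B_\mu$ are traceless and orthonormal, $G_{ij}$ lies in the fourth Wiener chaos and $\mathbb E|G_{ij}|^2=\mathrm{Tr}\,T^2$. Hypercontractivity bounds its fourth moment.

Gram–Schmidt orthogonalization gives $g_m=\sqrt{N_1}\sum_{k\le m}r_{km}u_k$, with Haar vectors $u_k$, and similarly for $h_n$. The $r_{km}$ are independent of each other and of the $u_k$. They are centered for $k<m$, and tend to $\delta_{km}$.

For the moment bound we may take $m=n=1$ and $m',n'\le2$. The expectation of $G_{ij}$ given the Haar vectors is then $(1+o(1))V_{ij}$, and Jensen's inequality applies. It also follows that $G_{ij}-V_{ij}\to0$ in probability for fixed labels. It remains to find the limit of $G_{ij}$ for the levels $(1,1),(2,2),\dots$

View $T$ as a tensor with four indices. A *flattening* is a matrix obtained by dividing the indices into two groups. The three flattenings with two indices on each side have operator norms $\|T\|\to0$, $\sigma_1$ and $|\tau_1|$. Those with one index on one side have squared norms

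$$\|\mathrm{Tr}_2T^2\|\le C/N_1\qquad\text{or}\qquad\|\mathrm{Tr}_1T^2\|\le C/N_2.$$

Contracting (3) with unit tensors shows that the latter norms bound $\sigma_\mu\|A_\mu\|$, $\sigma_\mu\|B_\mu\|$ and $|\tau_\nu|\,\|C_\nu\|$. So $\|A_\mu\|,\|B_\mu\|,\|C_\nu\|\to0$ for every term whose coefficient has a nonzero limit.

For such terms, each flattening of $A_\mu\otimes B_\mu$ tends to zero in norm, except the Schmidt flattening. Each flattening of an exchange term does so too, except the partial transpose. In particular, the two kinds of terms are asymptotically orthogonal.

Subtract from $T$ all such terms with $\mu,\nu\le r$, from both sums in (3), and call the remainder $T'$. Its flattenings have norm at most $\max(\sigma_{r+1},|\tau_{r+1}|)+o(1)$, and

$$\mathrm{Tr}\,T'^2=\Lambda-\sum_{\mu\le r}\sigma_\mu^2-\sum_{\nu\le r}\tau_\nu^2+o(1).$$

This proves $p_0\ge0$. Now let $r\to\infty$ so slowly that all these error terms still vanish. Then every flattening of $T'$ tends to zero in norm, and $\mathrm{Tr}\,T'^2\to p_0\Lambda$.

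Put $X^\mu_{ij}=g_i^\dagger A_\mu g_j$, $Y^\mu_{ij}=h_i^\dagger B_\mu h_j$ and $\Xi^\nu_{ij}=g_i^\dagger C_\nu h_j$. Let $Z_{ij}$ be the Wick-ordered version of $G_{ij}$ with $T'$ in place of $T$. Then, in $L^2$,

$$G_{ij}=\sum_{\mu\le r}\sigma_\mu X^\mu_{ij}Y^\mu_{ij}+\sum_{\nu\le r}\tau_\nu\big(\Xi^\nu_{ij}\overline{\Xi^\nu_{ji}}-\delta_{ij}\big)+Z_{ij}+o(1).\tag{10}$$

The error occurs only for $i=j$. It comes from the Wick terms $\|C_\nu^\dagger g_i\|^2-1$ and $\|C_\nu h_i\|^2-1$, whose variances are at most $\|C_\nu\|^2$.

The fourth moment theorem [11] states that a finite family of elements of fixed Wiener chaoses is asymptotically jointly Gaussian if its covariances converge and the nontrivial self-contractions of each kernel tend to zero. Here each contraction is a finite sum of products of two flattenings. Each product is bounded by an operator norm times a Hilbert–Schmidt norm, so the theorem applies to $X^\mu,Y^\nu,\Xi^\nu,Z$.

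Wick's rule gives the covariances. The limits are independent. The $X^\mu$ and $Y^\mu$ become GUE matrices, the $\Xi^\nu$ have independent standard complex Gaussian entries, and $Z$ is $\sqrt{p_0\Lambda}$ times a GUE matrix. The tails of the sums in (10) are uniformly small in $L^2$.

Different pairs $\{i,j\}$ thus involve independent variables. For $i\ne j$, condition on all $X^\mu_{ij}$ and $\Xi^\nu_{ij}$. The limit of (10) is then a complex Gaussian of variance $\Lambda q$. ∎

***Distant levels.***— List a configuration in increasing order as $\lambda_n$, $n\in\mathbb Z$, padding with $\pm\infty$ if necessary. Let $[\lambda]_R$ be the point of $[-R,R]$ nearest to $\lambda$. For two configurations, let $d_R$ be the infimum of

$$\sup_n\big|[\lambda_n]_R-[\lambda'_n]_R\big|$$

over shifts of the labels. It increases with $R$, and $\sum_{R\ge1}2^{-R}\min(1,d_R)$ is a complete metric for vague convergence. We apply $d_R$ to matrices through their spectra.

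Let $H=\mathrm{diag}(t_j)+V$ be a finite Hermitian matrix. Let $K\ge16$ and $\eta=K^{1/4}$. Write $H_I$ and $H_J$ for the blocks on $I=\{j:|t_j|\le K\}$ and on its complement $J$. The functions

$$f(t)=\frac1{|t|+\eta},\qquad\chi(t)=\frac{\mathbf 1_{|t|>K}}{t}$$

also denote the diagonal matrices with entries $f_j=f(t_j)$ and $\chi_j=\chi(t_j)$. Define

$$\kappa=\|f^{1/2}Vf^{1/2}\|,\qquad\kappa'=\big\||\chi|^{1/2}V|\chi|^{1/2}\big\|,\qquad\Delta_0=\|(f^{1/2}V\chi Vf^{1/2})_I\|.$$

**Lemma 2.** *Let $\Delta=\Delta_0+4\kappa^2(\kappa'+\eta/K)$. If $\kappa\le\frac18$, then $\min(1,d_\eta(H,H_I))\le4\eta\Delta$.*

*Proof.* We may assume $\Delta\le\frac14$. Since $|\chi|\le2f$, we have $\kappa'\le\frac14$. For $|y|\le\eta$,

$$H_J-y=|t|^{1/2}(\mathrm{sgn}\,t+Q)|t|^{1/2},\qquad\|Q\|\le\kappa'+\eta/K\le\tfrac12.$$

So $H_J-y$ is invertible, and its number of negative eigenvalues does not depend on $y$. Moreover $\|(\mathrm{sgn}\,t+Q)^{-1}-\mathrm{sgn}\,t\|\le2\|Q\|$. The self-energy $\Sigma(y)=V_{IJ}(H_J-y)^{-1}V_{JI}$ therefore satisfies

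$$-\Delta f^{-1}\le\Sigma(y)\le\Delta f^{-1}.$$

The number of negative eigenvalues of $H-y$ is that of $H_J-y$ plus that of the Schur complement $H_I-y-\Sigma(y)$. After a shift of labels, the clipped eigenvalues $[\lambda_n]_\eta$ of $H$ thus lie between those of $H_I\pm\Delta f^{-1}$.

Let $\psi$ be a unit eigenvector of $H_I+sf^{-1}$, with $|s|\le\frac14$ and eigenvalue in $[-\eta,\eta]$. Pairing the eigenvalue equation with $(\mathrm{sgn}\,t)\psi$ gives

$$\langle\psi|f^{-1}|\psi\rangle\le2\eta+(\kappa+|s|)\langle\psi|f^{-1}|\psi\rangle.$$

Hence $\langle\psi|f^{-1}|\psi\rangle\le4\eta$. By the Hellmann–Feynman formula, the clipped eigenvalues are $4\eta$-Lipschitz in $s$. ∎

The lemma is used in two settings. In both, $\rho\le1$ denotes the density of the points $t_j$, with $\int\rho\le4K$, and $\mathbb E|V_{ij}|^4\le\gamma^4$.

* **(E)** Here $t_j=(M/\pi)\tan(\theta_j/2)$, and $V$ is as in Lemma 1, with $\|V\|\le\gamma\sqrt M$ and $K\le M$. Only levels with $|t_j|\le2K$ are kept, except that all are kept when $2K>M$. On the retained range, $\rho(t)=(1+\pi^2t^2/M^2)^{-1}$.
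* **(P)** Here the $t_j$ are Poisson points with $|\int\chi\rho|\le CK^{-1/2}$. The matrix $V$ has zero diagonal and independent, identically distributed, centered entries above it, independent of the points.

**Lemma 3.** *In both settings, for bounded $\gamma$,*

$$\big\|\min(1,d_\eta(H,H_I))\big\|_{L^{4/3}}\le C\gamma^2K^{-1/10}.\tag{11}$$

*Proof.* Consider (E), and regard the level $(m,n)$ as an edge of a complete bipartite graph. By Hadamard's inequality, the joint density of any fixed number of eigenphases of a CUE matrix is at most $C$ times the uniform density. For independent uniform $\alpha_m,\beta_n$, the phases on the edges of a forest are independent and uniform. So on a forest, expectations of nonnegative functions are at most $C$ times those for independent $t_j$ of density $\rho/M$.

Expand $\mathbb E\,\mathrm{Tr}(f_{(1)}Vf_{(2)}Vf_{(3)}Vf_{(4)}V)$, for functions $f_{(k)}$ of $t$, as a sum over quadruples of levels. Group the quadruples by their pattern of equal rows and equal columns. The moment of $V$ depends only on this pattern. Write $\langle f\rangle=\int|f|\rho$.

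If the pattern has $r\le3$ distinct levels, they form a forest. There are at most $M^r$ quadruples, and the moment is at most $\gamma^4$ in modulus. The contribution is at most $C\gamma^4$ times a product of $r$ factors $\langle\cdot\rangle$. Each factor contains the product of the functions evaluated at one level.

For four distinct levels we bound the sum of the moments instead. The indicator of a pattern is a bounded linear combination of products of Kronecker symbols. Write each symbol as $\mathbb E\,z_m\bar z_{m'}$, using a fresh family of independent uniform phases. The sum becomes a bounded combination of averages of $\mathrm{Tr}(O_1VO_2VO_3VO_4V)$ with diagonal unitaries $O_k$. It is therefore at most $CM\|V\|^4\le C\gamma^4M^3$.

Four distinct edges form either a forest or a rectangle. The respective contributions are at most

$$\frac{C\gamma^4}{M}\prod_{k=1}^4\langle f_{(k)}\rangle\qquad\text{and}\qquad C\gamma^4\|f_{(4)}\|_\infty\prod_{k=1}^3\langle f_{(k)}\rangle.$$

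In (P), the bounds for $r\le3$ follow from the Poisson moment formula, and four distinct levels contribute zero.

Now $\langle f\rangle\le C\ln K$, $\|f\|_\infty\le1/\eta$, $\langle\chi\rangle\le C$ and $\|\chi\|_\infty\le1/K$. Put $S=V\chi V$. Taking the four functions to be all $f$, all $|\chi|$, or $(f\mathbf 1_I,\chi,f\mathbf 1_I,\chi)$ with the first and third levels distinct, we obtain

$$\mathbb E\kappa^4\le\frac{C\gamma^4\ln^4K}{\eta},\qquad\mathbb E\kappa'^4\le\frac{C\gamma^4}{K},\qquad\mathbb E\sum_{i\ne k\in I}f_if_k|S_{ik}|^2\le\frac{C\gamma^4\ln^2K}{K}.\tag{12}$$

The diagonal elements $S_{ii}=\sum_j\chi_j|V_{ij}|^2$ require cancellation between positive and negative $t_j$. In (E), define

$$\mathcal B=\Big(\sum_{m,n}\chi_{mn}\Big)^2+\sum_m\Big(\sum_n\chi_{mn}\Big)^2+\sum_n\Big(\sum_m\chi_{mn}\Big)^2+\sum_{m,n}\chi_{mn}^2.$$

The moment $\mathbb E|V_{ij}|^2|V_{il}|^2$ is a combination, with coefficients $O(\gamma^4)$, of products of Kronecker symbols in the rows and columns of $i,j,l$. Sum one such product against $\chi_j\chi_l$. The result is a product, or a scalar product, of partial sums of $\chi$ over rows, columns, single levels or all levels. By the Cauchy–Schwarz inequality it is at most $\mathcal B$ in modulus. Hence

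$$\mathbb E[S_{ii}^2\mid t]\le C\gamma^4\mathcal B.$$

As a function of $\theta$, $\chi$ is odd and so has mean zero. For the CUE, $\mathbb E|\mathrm{Tr}\,U_a^k|^2=\min(|k|,N_a)\le N_a$ when $k\ne0$. Parseval's identity then bounds the mean of each of the four terms of $\mathcal B$ by $\int\chi^2\rho\le2/K$. In (P) only the first and last terms are needed, and again $\mathbb E\mathcal B\le C/K$.

Since $\mathbb E(\sum_if_i^2)^2\le C$, the inequalities of Jensen and Hölder give

$$\mathbb E\Big(\sum_{i\in I}f_i^2S_{ii}^2\Big)^{2/3}\le C(\gamma^4/K)^{2/3}.$$

Bound $\Delta_0$ by a Hilbert–Schmidt norm and use (12). This gives $\|\Delta_0\|_{L^{4/3}}\le C\gamma^2K^{-1/2}\ln K$. With Hölder's inequality for $\kappa^2\kappa'$, we arrive at

$$\|\eta\Delta\|_{L^{4/3}}\le C\gamma^2K^{-1/8}\ln^2K,\qquad\mathbb P(\kappa>\tfrac18)^{3/4}\le C\gamma^3K^{-3/16}\ln^3K.$$

Lemma 2 now gives (11). ∎

***Scaling limit.***— The proof of Theorem 1 has four steps.

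*Step 1: Reduction to a Hermitian matrix.* A symmetric splitting gives

$$e^{2\pi iW/\sqrt M}=Le^{2\pi iT}L+O(M^{-3/2}),$$

where $L$ is a tensor product of unitaries. Up to conjugation, both factors $L$ can be absorbed into $U_1\otimes U_2$ without changing its law. The eigenvalues of two unitary matrices can be matched to within the norm of their difference [12]. So the error moves the levels by $O(M^{-1/2})$, and we may take $\mathcal U=e^{i\theta}e^{2\pi iV/M}$.

We use the tangent map familiar from the kicked rotor [13]. The Cayley transform $c(A)=(1+iA)(1-iA)^{-1}$ satisfies $c(\tan A)=e^{2iA}$ and

$$c(B)-c(-A)=2i(1-iB)^{-1}(A+B)(1+iA)^{-1}.$$

The multiplicity of $y$ as a level of $\mathcal U$ is therefore the nullity of

$$\mathrm{diag}(t_j)+\frac M\pi\tan\frac{\pi(V-y)}M.$$

For bounded $y$, this matrix decreases strictly with $y$. It differs from $H-y$ by $O(M^{-1/2})$, where $H=\mathrm{diag}(t_j)+V$ contains all $M$ levels. Thus the levels of $\mathcal U$ are within $d_R$-distance $O(M^{-1/2})$ of the spectrum of $H$.

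*Step 2: Truncation.* Let $H_K$ be the block of $H$ with $|t_j|\le K$. Summing (11) over $K,2K,4K,\dots$ gives, for $R\le K^{1/4}$ and $16\le K\le M$,

$$\mathbb E\min(1,d_R(H,H_K))\le CK^{-1/10}.\tag{13}$$

The same sum in setting (P) shows that the spectra of $\mathsf H_K$ are almost surely a Cauchy sequence. For bounded $\Lambda$, their limit satisfies

$$\big\|\min(1,d_R(\mathcal P_{\Lambda,p},\mathsf H_K))\big\|_{L^{4/3}}\le C\Lambda K^{-1/10}.\tag{14}$$

*Step 3: A fixed window.* The points $t_j\in[-K,K]$ converge to a Poisson process [1]. We include the argument, since their labels are also needed.

For $k$ levels with distinct rows and columns, the joint density of the phases is the convolution of two $k$-point CUE densities. Relative to the uniform measure, both are bounded and tend to one almost everywhere. Their convolution thus tends to one uniformly, which gives the Poisson factorial moments.

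Any other pattern of $k$ distinct levels is a graph with $a$ rows, $b$ columns and $c$ components, where $a,b\ge c$ and $a+b>2c$. Using a spanning forest, its contribution is at most

$$CN_1^aN_2^bM^{-(a+b-c)}=CN_1^{c-b}N_2^{c-a}\to0.$$

In particular, with probability tending to one, no two levels in the window share a row or a column.

Pass to a subsequence on which the $\tau_\nu$ converge. By Lemma 1, the spectrum of $H_K$ converges in distribution to that of

$$\mathsf H'_K=\mathsf H_K+\mathrm{diag}(D_j),$$

with independent copies $D_j$ of $D$.

*Step 4: Removal of the diagonal.* The points $x_j+D_j$ with $|x_j|\le K$ form a Poisson process of density $\rho(t)=\mathbb P(|t-D|\le K)$. This density has mass $2K$, and its $L^1$ distance from $\mathbf 1_{[-K,K]}$ is at most $2\mathbb E|D|$. So $\mathsf H'_K$ is in setting (P) with threshold $K/2$.

The points retained in $[-K/2,K/2]$ differ from a unit Poisson process with probability at most $K\,\mathbb P(|D|>K/2)\to0$. By (11) and (14), the spectrum of $\mathsf H'_K$ converges in distribution to $\mathcal P_{\Lambda,p}$. This limit does not depend on $D$, and hence not on the subsequence.

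Letting first the dimensions and then $K$ tend to infinity, (13) gives the convergence of the levels of $\mathcal U$. By example (iv), every $\mathcal P_{\Lambda,p}$ is such a limit. It is therefore stationary, with density at most one and no fixed atoms.

Finally, the gap probability of $\mathcal U$ is $M^{-1}\mathbb E\sum_n(s_n-s)_+$, where the $s_n$ are its $M$ spacings. These convex functions converge to $E(s)$. Their derivatives then converge wherever $E'$ is continuous, which proves the statement on spacings. ∎

***Perturbation theory.***— Theorem 2 puts an error bound on the two-level approximation used in [2,5]. Write $\gamma=\sqrt\Lambda\to0$ and fix $K=128$. Call two Poisson points *resonant* if they are closer than $\gamma^{3/4}$. Outside an event of probability $O(\gamma^{7/6})$, three statements hold:

1. $d_3(\mathcal P_{\Lambda,p},\mathsf H_K)\le\gamma^{9/8}$, by (14) and Markov's inequality.
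2. The interval $[-K,K]$ contains at most one resonant pair. The exceptional probability is $O(\gamma^{3/2})$.
3. The off-diagonal part of $\mathsf H_K$ has norm at most $\gamma^{15/16}$, because $v$ and the number of points have all moments.

If two Hermitian blocks have spectra a distance $\delta$ apart, a coupling $B$ between them moves the ordered eigenvalues by at most $\|B\|^2/\delta$ [14]. Apply this to each nonresonant point, and to the resonant pair, against the rest of $\mathsf H_K$. The shifts are $O(\gamma^{15/8-3/4})=O(\gamma^{9/8})$.

To this accuracy, nonresonant points stay fixed. A resonant pair keeps its center and acquires the spacing $\sqrt{(x_i-x_j)^2+4\gamma^2|v_{ij}|^2}$. All other spacings exceed $\gamma^{3/4}/2$. The mean number of pairs per unit length with spacing at most $\gamma u$ is

$$\int_0^\infty\mathbb P\big(x^2+4\gamma^2w\le\gamma^2u^2\big)\,dx=\gamma\Psi_p(u).$$

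Let $n_\le$ and $n_>$ count the points of $\mathcal P_{\Lambda,p}$ in $[0,1]$ whose next spacing is at most, or greater than, $\gamma u$. Count only on the good event, and use the continuity of $\Psi_p$. This gives

$$\mathbb En_\le\ge\gamma\Psi_p(u)-o(\gamma),\qquad\mathbb En_>\ge1-\gamma\Psi_p(u)-o(\gamma).$$

Here the endpoints cost $O(\gamma^{9/8})$ for single points and $O(\gamma^{3/2})$ for pairs. Discarding the bad event costs $o(\gamma)$ by Hölder's inequality, since the approximating counts have bounded moments of all orders.

Stationarity gives $\mathbb En_>=-E'(\gamma u^+)=1-F_{\Lambda,p}(\gamma u)$, and $\mathbb En_\le+\mathbb En_>\le1$. The two inequalities therefore prove (6).

To recover the weights, note that for $z>0$,

$$\int_0^\infty2u\,e^{-zu^2}\Psi_p(u)\,du=\tfrac12\sqrt\pi\,z^{-3/2}\,\mathbb Ee^{-4zw}.$$

So $\Psi_p$ determines the moments $\mathbb Ew^n=n!\,\mathbb Eq^n$. For $n\ge2$, the $n$th cumulant of $q$ is $(n-1)!\sum_{c\ge1}p_c^n$. These power sums determine $p_1=\lim_n(\sum_cp_c^n)^{1/n}$, and then each following weight. ∎

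***Exact NNS distribution.***— It remains to prove Theorem 3. For $p=0$, the matrix $\mathsf H'_K$ is $\mathrm{diag}(x_j)$ plus $\sqrt\Lambda$ times a GUE matrix. Given the $x_j$, its eigenvalues are determinantal [8,9], with kernel

$$\sum_j\int_{\mathbb R}\frac{dy}{2\pi\Lambda}\,e^{-[(u-x_j)^2+y^2]/2\Lambda}\prod_{k\ne j}\frac{u'+iy-x_k}{x_j-x_k}.$$

By the residue theorem, this is (8) with $\Phi$ replaced by $\Phi_K(z)=\prod_{|x_j|\le K}(1-z/x_j)$.

Almost surely, $\sum_{|x_j|\le K}1/x_j$ converges, $\sum_j|x_j|^{-3/2}$ is finite, and $[-r,r]$ contains $O(1+r)$ points. Together with $|(1-z)e^z|\le\exp(C|z|^{3/2})$, this shows that $\Phi_K\to\Phi$ locally uniformly and

$$|\Phi_K(z)|\le\exp\big[C(1+|z|^{3/2})\big].$$

The constant now depends on the Poisson points, but not on $K$.

On the contour, the same bound holds for $1/|\Phi_K|$. Indeed, the factors with $|x_j|>2|z|$ obey $|(1-z/x_j)e^{z/x_j}|\ge\exp(-C|z/x_j|^{3/2})$. Each of the $O(|z|)$ other factors obeys $|1-z/x_j|\ge1/(2|z|)$ and $|e^{z/x_j}|\ge\exp(-2|z/x_j|^{3/2})$.

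Cauchy's estimate controls the difference quotient in (8), so the Gaussian dominates the integrand. The kernels converge uniformly on $[0,s]^2$. By Hadamard's inequality, their Fredholm determinants converge too. These determinants are conditional gap probabilities and lie in $[0,1]$. Bounded convergence and Step 4 give (7). ∎

***Summary and outlook.***— Two weakly interacting CUE subsystems have limiting local statistics at every value of $\Lambda$, for any bounded interaction. The transitions are classified by the weights of the direct and exchange terms in (3). An interaction follows the one-parameter transition of the ensemble of [2] if and only if its largest Schmidt coefficient $\sigma_1$ and the norm $|\tau_1|$ of its partial transpose both tend to zero. For that class, (7) gives the NNS distribution throughout the transition.

The theorems concern Haar-random subsystems. Their application to deterministic kicked rotors rests on the usual RMT hypothesis, which is not proved here. Theorem 2 separates the classes at small $\Lambda$, and we have not estimated how fast their differences decay as $\Lambda$ grows. Time-reversal invariant subsystems, and few-body interactions among three or more subsystems, are not treated.
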